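\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,latexsym}
\usepackage{hyperref}

\newcommand{\dist}{\mathrm{d}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\m}{\mathcal}
\def\pr{\noindent{\bf Proof. }}
\def\eop{{\tiny \hfill $\blacksquare$}\medskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{co}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\title{A finiteness theorem for near polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Higman's inequality bounds the number of lines through a point of a finite generalized quadrangle in terms of the size of its lines. Similar bounds are known for regular near polygons, for near hexagons and for dense near polygons with three points per line. We prove that no such restriction is needed: for all $s \geq 2$ and $d \geq 1$, there are only finitely many finite near $2d$-gons of order $(s,t)$. This follows from a bound on the number of shortest paths between two points, which also holds for near polygons without an order. For $s=2$, we obtain an explicit bound on $t$.
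\end{abstract}

\section{Introduction} \label{sec1}

The purpose of this paper is to show that a finite near polygon with thick lines cannot have many lines through each point, unless its lines are long or its diameter is large. For generalized polygons this is the content of the inequalities of Higman and of Haemers and Roos. We prove it without assuming any regularity, any symmetry, or the existence of quads.

A {\em near polygon} \cite{SY} is a connected partial linear space in which each line $L$ carries, for each point $x$, exactly one point $\pi_L(x)$ closest to $x$ in the collinearity graph. When this graph has diameter $d$, we speak of a {\em near $2d$-gon}. The near polygon has {\em order} $(s,t)$ when all lines have $s+1$ points and all points lie on $t+1$ lines. It is {\em regular} when its collinearity graph is distance-regular. It is {\em dense} when all lines have at least three points and any two points at distance 2 have more than one common neighbour. The following bounds are known.

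\begin{prop} \label{prop1.1}
Let $\m S$ be a finite near $2d$-gon of order $(s,t)$ with $s \geq 2$.
\begin{itemize}
\item[$(a)$] {\rm (\cite{Hi}, \cite{HR})} If $\m S$ is a generalized quadrangle or octagon, then $t \leq s^2$. If $\m S$ is a generalized hexagon, then $t \leq s^3$.
\item[$(b)$] {\rm (\cite{Va})} If $\m S$ is regular, then $t+1 \leq (s^{2d}-1)/(s^2-1)$.
\end{itemize}
\end{prop}

\noindent Other inequalities for regular near polygons are due to Hiraki and Koolen \cite{HK} and to De Bruyn and Vanhove \cite{DV}, and Qiao and Koolen \cite{QK} proved a related valency bound for distance-regular graphs. Without regularity, De Bruyn bounded $t$ for dense near polygons with $s=2$ in \cite{DB1}, and extended the Haemers--Mathon bound to all finite near hexagons with an order in \cite{DB2}.

The $\mathrm{G}_2(4)$ and $\mathrm{L}_3(4)$ near octagons of Bishnoi and De Bruyn \cite{BD1,BD2}, which have orders $(2,10)$ and $(2,4)$, satisfy none of these hypotheses. In both of them, some pairs of points at distance 2 have one common neighbour and others have three. It is natural to ask how many such near polygons remain to be found. To our knowledge, it was not even known whether there are finitely many finite near octagons of order $(2,t)$. Our main result answers the finiteness question for all line sizes and all diameters.

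\begin{theo} \label{theo1.2}
For all integers $s \geq 2$ and $d \geq 1$, there is a number $T(s,d)$ such that $t \leq T(s,d)$ for every finite near $2d$-gon of order $(s,t)$. So, for given $s \geq 2$ and $d$, there are up to isomorphism only finitely many such near polygons.
\end{theo}

\noindent The condition $s \geq 2$ is necessary, since every connected bipartite graph is a near polygon. The bound must depend on both $s$ and $d$, since the Hermitian dual polar space $DH(2d-1,s^2)$ attains equality in Proposition \ref{prop1.1}$(b)$.

We derive Theorem \ref{theo1.2} from a local statement, in which neither an order nor a finite diameter is required. Denote by $\m N(s,\Delta)$ the class of near polygons in which each line has at least $3$ and at most $s+1$ points, and each point lies on at most $\Delta$ lines.

\begin{theo} \label{theo1.3}
Let $s \geq 2$ and $i \geq 1$ be integers and let $\varepsilon > 0$. If $\Delta$ is sufficiently large in terms of $s$, $i$ and $\varepsilon$, then in every member of $\m N(s,\Delta)$, any two points at distance $i$ are joined by at most $\Delta^\varepsilon$ shortest paths.
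\end{theo}

\begin{co} \label{co1.4}
Let $s \geq 2$, $d \geq 1$ and $\kappa \geq 1$. Up to isomorphism, there are only finitely many finite near $2d$-gons in which each line has between $3$ and $s+1$ points and $\Delta_{\max} \leq \Delta_{\min}^{\kappa}$. Here $\Delta_{\max}$ and $\Delta_{\min}$ are the largest and the smallest number of lines through a point.
\end{co}

\noindent In a dense near polygon the number of lines through a point is constant \cite{BW}. So Corollary \ref{co1.4} applies to all finite dense near $2d$-gons with lines of bounded size. For three points per line, a different argument gives stronger and explicit estimates.

\begin{theo} \label{theo1.5}
Let $d \geq 2$.
\begin{itemize}
\item[$(a)$] In every member of $\m N(2,\Delta)$, any two points at distance $d$ are joined by at most $\big(3(d+1)\log_2(2\Delta)\big)^{2^d}$ shortest paths.
\item[$(b)$] Every finite near $2d$-gon of order $(2,t)$ satisfies $t < 2^{d \cdot 2^{d+1}}$.
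\end{itemize}
\end{theo}

\noindent Our proof of Theorem \ref{theo1.2} is effective, but the value of $T(s,d)$ that it gives is very large and we do not compute it. We have not been able to decide whether the inequality of Proposition \ref{prop1.1}$(b)$ holds without regularity. Our results say nothing about near polygons with infinitely many lines through a point.

\medskip \noindent The eigenvalue methods behind Proposition \ref{prop1.1} are not available in our setting. Instead, in Section \ref{sec3} we attach a real vector to each point at distance $i$ from a fixed point, in such a way that the sums of these vectors along the lines through any one point are close to being orthogonal. This configuration resembles a locally decodable code \cite{KT} over the reals. If Theorem \ref{theo1.3} failed, its size would be polynomial in the number of these lines, and Proposition \ref{prop3.1} rules this out. The published lower bounds for such codes that we know of (see for instance \cite{KT,BDHS}) have too small an exponent for this purpose, so we prove Proposition \ref{prop3.1} in full in Sections \ref{sec4} and \ref{sec5}. Theorems \ref{theo1.2} and \ref{theo1.3} and Corollary \ref{co1.4} are deduced from it in Section \ref{sec3}. Theorem \ref{theo1.5} is proved in Section \ref{sec6}, which depends only on Section \ref{sec2}.

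\section{Preliminaries} \label{sec2}

Let $\m S$ be a member of $\m N(s,\Delta)$. We write $\dist(x,z)$ for the distance between two points and $\Gamma_i(x)$ for the set of points at distance $i$ from $x$, so that $|\Gamma_i(x)| \leq (s\Delta)^i$. All points of a line $L$ other than $\pi_L(x)$ have distance $\dist(x,\pi_L(x))+1$ from $x$.

For two points $x$ and $z$, let $S(x,z)$ be the set of lines $L$ through $x$ with $\pi_L(z) \neq x$. These are the first lines of the shortest paths from $x$ to $z$. Put
\[ c_i := \max \{ |S(x,z)| \, : \, \dist(x,z)=i \}, \]
with $c_i=0$ if no two points lie at distance $i$. Then $c_1 \leq 1$, and two points at distance $i$ are joined by at most $c_1c_2 \cdots c_i$ shortest paths.

In the rest of this section, we fix a point $x$ and an integer $i \geq 2$. For a line $K$ at distance $i-1$ from $x$, put $y_K := \pi_K(x)$ and $K^\ast := K \setminus \{ y_K \}$. Then $K^\ast \subseteq \Gamma_i(x)$ and $1 \leq |S(x,y_K)| \leq c_{i-1}$. The next lemma is a special case of \cite[Lemma 1]{BW}.

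\begin{lemma} \label{lem2.1}
Let $K$ be a line at distance $i-1$ from $x$ and let $L$ be a line through $x$. Then either $\pi_L$ is constant on $K$, or $\pi_L(y_K)=x$ and $\pi_L$ maps $K^\ast$ bijectively onto $L \setminus \{ x \}$. In particular, the set $S(x,z)$ is the same for all $z \in K^\ast$, and it contains $S(x,y_K)$.
\end{lemma}
\pr
Suppose that $p := \pi_L(y_K) \neq x$. Then $\dist(p,y_K)=i-2$. Each $z \in K^\ast$ then satisfies $\dist(p,z) \leq i-1 < \dist(x,z)$, and so $\pi_L(z)=p$.

So, if $\pi_L$ is not constant on $K$, then $\pi_L(y_K)=x$ and $p := \pi_L(z) \neq x$ for some $z \in K^\ast$. We have $\dist(p,z)=i-1$ and $\dist(p,y_K)=i$. Each point of $K \setminus \{ y_K,z \}$ has distance $i$ from both $x$ and $p$, and hence has distance $i-1$ from exactly one point of $L \setminus \{ x,p \}$. In the same way, each point of $L \setminus \{ x,p \}$ has distance $i-1$ from exactly one point of $K \setminus \{ y_K,z \}$. This gives the bijection.
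\eop

\begin{lemma} \label{lem2.2}
Let $z \in \Gamma_i(x)$ and $L \in S(x,z)$. The number of lines $K \in S(z,x)$ with $L \in S(x,y_K)$ is at least $1$ and at most $c_{i-1}$. Consequently, $|S(z,x)| \geq |S(x,z)|/c_{i-1}$.
\end{lemma}
\pr
Put $p := \pi_L(z)$, so that $\dist(p,z)=i-1$. If $K \in S(z,p)$, then $\pi_K(p)$ has distance $i-1$ from $x$, and so $K \in S(z,x)$ and $L \in S(x,y_K)$. Conversely, if $K \in S(z,x)$ and $L \in S(x,y_K)$, then $\pi_L(y_K)=p$ by Lemma \ref{lem2.1}, and so $K \in S(z,p)$. The lines in question are therefore those of $S(z,p)$, which proves the first claim. The second follows since the sets $S(x,y_K)$, $K \in S(z,x)$, cover $S(x,z)$ and have size at most $c_{i-1}$.
\eop

\noindent All matrices in this paper are real and finite. We write $\| \cdot \|$ for the Euclidean length of a vector and for the operator norm of a matrix. The Frobenius inner product and norm are denoted by $\langle \cdot,\cdot \rangle$ and $\| \cdot \|_\Fr$. We use the inequalities $\| MM' \|_\Fr \leq \| M \| \, \| M' \|_\Fr$ and
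\begin{equation} \label{eq1}
|\langle M,M' \rangle| \leq \sqrt{\rk(M)} \; \| M \|_\Fr \, \| M' \|,
\end{equation}
both of which follow from the singular value decomposition. For a set $P$, we denote by $M[P]$ the submatrix formed by those rows of $M$ whose index lies in $P$.

\section{The shortest paths between two points} \label{sec3}

Our main results rest on the following statement, in which $\alpha := \frac{1}{10}$.

\begin{prop} \label{prop3.1}
For every integer $q \geq 2$ and every real number $\Lambda \geq 1$, there is a number $w_0(q,\Lambda)$ with the following property. Let $B$ be a nonempty finite set with partitions $\m X_1,\ldots,\m X_q$. Let $A_1,\ldots,A_q$ be matrices of the same size whose rows are indexed by $B$, and put $D := A_1 + \cdots + A_q$. Suppose that $w \geq 1$ is a real number such that the following hold for all $j \in \{ 1,\ldots,q \}$:
\begin{enumerate}
\item[{\rm (A1)}] $|B| \leq w^\Lambda$, and $\m X_j$ has at most $|B|/w$ classes.
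\item[{\rm (A2)}] Each row of $A_j$ has length at most $w^\Lambda$, and $\rk(A_j[P]) \leq 1$ for all $P \in \m X_j$.
\item[{\rm (A3)}] Each row of $D$ has length at least $1$, and $\| D[P] \| \leq w^\alpha$ for all $P \in \m X_j$.
\end{enumerate}
Then $w \leq w_0(q,\Lambda)$.
\end{prop}

\noindent In this section we assume Proposition \ref{prop3.1} and apply it to a member $\m S$ of $\m N(s,\Delta)$. Fix a point $x$ and an integer $i \geq 2$. Let $(e_p)$ be the standard basis of $\mathbb{R}^{\Gamma_1(x)}$. Put $u_x := 0$, and for a point $p \neq x$ on a line $L$ through $x$ put
\[ u_p := e_p - \frac{1}{|L|-1} \sum_{p' \in L \setminus \{ x \}} e_{p'} . \]
Then $\sum_{p \in L} u_p = 0$, and $\frac{1}{2} \leq \| u_p \|^2 \leq 1$ for $p \neq x$ because $|L| \geq 3$. Vectors that belong to different lines through $x$ are orthogonal. For each point $z$ of $\m S$, we define
\[ g(z) := \sum_{L \ni x} u_{\pi_L(z)} = \sum_{L \in S(x,z)} u_{\pi_L(z)} . \]

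\begin{lemma} \label{lem3.2}
If $K$ is a line at distance $i-1$ from $x$, then $\sum_{z \in K^\ast} g(z) = |K^\ast| \, g(y_K)$. This vector has length at least $1$.
\end{lemma}
\pr
Compare the contributions of a line $L$ through $x$ to both sides. They agree if $\pi_L$ is constant on $K$. Otherwise, both vanish by Lemma \ref{lem2.1}. The last claim holds since $|K^\ast| \geq 2$ and $S(x,y_K) \neq \emptyset$.
\eop

\begin{lemma} \label{lem3.3}
Let $z \in \Gamma_i(x)$. The matrix with rows $g(y_K)$, $K \in S(z,x)$, has operator norm at most $c_{i-1}$.
\end{lemma}
\pr
Let $\lambda_K$, $K \in S(z,x)$, be real numbers. By Lemma \ref{lem2.2}, each line $L$ through $x$ lies in at most $c_{i-1}$ of the sets $S(x,y_K)$. Hence,
\[ \Big\| \sum_K \lambda_K \, g(y_K) \Big\|^2 = \sum_{L \ni x} \Big\| \sum_{K : L \in S(x,y_K)} \lambda_K \, u_{\pi_L(y_K)} \Big\|^2 \leq c_{i-1} \sum_K \lambda_K^2 \, |S(x,y_K)| . \]
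The right-hand side is at most $c_{i-1}^2 \sum_K \lambda_K^2$.
\eop

\begin{lemma} \label{lem3.4}
Let $s \geq 2$, $i \geq 1$ and $0 < \varepsilon \leq 1$. If $\Delta$ is sufficiently large in terms of $s$, $i$ and $\varepsilon$, then $c_i \leq \Delta^\varepsilon$ for every member of $\m N(s,\Delta)$.
\end{lemma}
\pr
We use induction on $i$, for all $\varepsilon$ at once. The case $i=1$ is clear. Let $i \geq 2$, let $\Delta \geq s$ be large, and suppose that some member of $\m N(s,\Delta)$ has $c_i > \Delta^\varepsilon$. By the induction hypothesis, $c_{i-1} \leq \Delta^{\varepsilon/30}$. Put $w := \Delta^{\varepsilon/2}$ and $\Lambda := 4i/\varepsilon$. As $\Delta$ is large, we have
\begin{equation} \label{eq2}
\frac{c_i}{s^2c_{i-1}} \geq w \qquad \mbox{and} \qquad s \, c_{i-1} \leq w^\alpha .
\end{equation}

Choose $x$ such that $\Omega := \{ z \in \Gamma_i(x) : |S(x,z)|=c_i \}$ is nonempty. By Lemma \ref{lem2.2}, each $z \in \Omega$ lies on at least $c_i/c_{i-1}$ lines $K$ at distance $i-1$ from $x$. By Lemma \ref{lem2.1}, each of these lines satisfies $K^\ast \subseteq \Omega$. So, there are at least $|\Omega| c_i/(s \, c_{i-1})$ lines $K$ at distance $i-1$ from $x$ with $K^\ast \subseteq \Omega$. By (\ref{eq2}), there is a $q \in \{ 2,\ldots,s \}$ such that the set $B$ of those among them with $|K^\ast|=q$ has size at least $w |\Omega|$.

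For each $K \in B$, number the points of $K^\ast$ arbitrarily as $z_1(K),\ldots,z_q(K)$. Let $\m X_j$ be the partition of $B$ into the fibres of the map $z_j : B \to \Omega$, and let $A_j$ be the matrix whose row with index $K$ is $g(z_j(K))$.

We have $|B| \leq (s\Delta)^i \leq w^\Lambda$, and $\m X_j$ has at most $|\Omega| \leq |B|/w$ classes. So (A1) holds. The rows of $A_j$ have length at most $\sqrt{\Delta}$, and rows indexed by the same class of $\m X_j$ are equal. So (A2) holds. By Lemma \ref{lem3.2}, the row of $D$ with index $K$ equals $q \, g(y_K)$ and has length at least 1. Each class $P$ of $\m X_j$ is contained in a set $S(z,x)$, so that $\| D[P] \| \leq q \, c_{i-1} \leq w^\alpha$ by Lemma \ref{lem3.3} and (\ref{eq2}). So (A3) holds.

Proposition \ref{prop3.1} now gives $\Delta^{\varepsilon/2} \leq \max_{2 \leq q \leq s} w_0(q,4i/\varepsilon)$, which is false for large $\Delta$.
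\eop

\noindent {\bf Proof of Theorem \ref{theo1.3}.} We may assume that $\varepsilon \leq 1$. By Lemma \ref{lem3.4}, each of $c_1,\ldots,c_i$ is at most $\Delta^{\varepsilon/i}$ when $\Delta$ is large. So $c_1 c_2 \cdots c_i \leq \Delta^\varepsilon$.
\eop

\noindent {\bf Proof of Theorem \ref{theo1.2} and Corollary \ref{co1.4}.} Consider a near $2d$-gon as in Corollary \ref{co1.4}. It belongs to $\m N(s,\Delta_{\max})$. Let $x$ and $z$ be points at distance $d$. Since no point has distance $d+1$ from $z$, every line through $x$ lies in $S(x,z)$. Hence, $c_d \geq \Delta_{\min} \geq \Delta_{\max}^{1/\kappa}$. By Lemma \ref{lem3.4} with $\varepsilon = 1/(2\kappa)$, this bounds $\Delta_{\max}$ in terms of $s$, $d$ and $\kappa$. The number of points is at most $\sum_{i=0}^d (s\Delta_{\max})^i$ and so is bounded as well. Theorem \ref{theo1.2} follows by taking $\kappa=1$.
\eop

\section{A system of partitions} \label{sec4}

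In this section and the next, we keep the notation and the hypotheses of Proposition \ref{prop3.1}. We assume that $w$ is large in terms of $q$ and $\Lambda$, and aim for a contradiction. The letters $I,J,U,W$ denote nonempty subsets of $\{ 1,\ldots,q \}$. We call $I$ and $J$ {\em incomparable} if neither contains the other.

Here we pass to a large subset of $B$ and construct a partition for every $I$. The result, Lemma \ref{lem4.3}, says that a walk which moves alternately inside the classes belonging to $I$ and to $J$ quickly spreads out over a class belonging to $I \cup J$. The extremal choice that we use is modelled on the regularization method of Erd\H{o}s and Simonovits \cite{ES}. The passage from the expansion of small sets to a bound on the number of large eigenvalues (Lemmas \ref{lem4.3} and \ref{lem5.2}) is an idea of Arora, Barak and Steurer \cite{ABS}.

Put $\gamma := \alpha/(2^q\Lambda)$ and $\delta_q := \alpha$. For $m=q,q-1,\ldots,2$, define successively
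\[ k_m := 1 + \Big\lceil \frac{8\Lambda}{\gamma \delta_m} \Big\rceil, \qquad \delta_{m-1} := \frac{\delta_m}{16 k_m} . \]
These numbers depend only on $q$ and $\Lambda$, and $0 < \delta_1 < \cdots < \delta_q$. For $2 \leq m \leq q$, we also put
\[ \varphi_m := w^{\delta_m/2}, \qquad \theta_m := 4^{q+1} \varphi_m^{-\gamma} . \]
As $w$ is large, we have $2\sqrt{\theta_m} \leq w^{-\gamma\delta_m/8} \leq \frac{1}{2}$, and hence
\begin{equation} \label{eq3}
(2\sqrt{\theta_m})^{k_m-1} \leq w^{-\Lambda} .
\end{equation}

A {\em system} on a nonempty set $Z \subseteq B$ is a family $(\m A_I)$ of partitions of $Z$ such that
\begin{itemize}
\item $\m A_{\{ j \}}$ is the restriction of $\m X_j$ to $Z$, for every $j$;
\item $\m A_I$ refines $\m A_J$ whenever $I \subseteq J$.
\end{itemize}
Its {\em weight} is $|Z| \prod_I n_I^{-\gamma}$, where $n_I$ is the size of the largest class of $\m A_I$. From now on, $(\m A_I)$ is a fixed system of largest weight, $B'$ is the set on which it is defined, and the numbers $n_I$ refer to this system. The classes of $\m A_I$ are called {\em $I$-classes}.

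\begin{lemma} \label{lem4.1}
\begin{enumerate}
\item[$(1)$] We have $|B'| \geq w^{-\alpha}|B|$.
\item[$(2)$] Let $(\m A_I')$ be a system on $Z \subseteq B'$ such that each $\m A_I'$ refines the restriction of $\m A_I$ to $Z$. Suppose that for some $U$ and some $\varphi \geq 1$, all classes of $\m A_U'$ have size at most $n_U/\varphi$. Then $|Z| \leq \varphi^{-\gamma}|B'|$.
\end{enumerate}
\end{lemma}
\pr
The system on $B$ that has the partition $\{ B \}$ for every $I$ with $|I| \geq 2$ has weight at least $|B|^{1-2^q\gamma} \geq w^{-\alpha}|B|$. As the weight of $(\m A_I)$ is at most $|B'|$, this proves (1). The system in (2) has weight at least $|Z| \varphi^\gamma \prod_I n_I^{-\gamma}$, and this cannot exceed $|B'| \prod_I n_I^{-\gamma}$.
\eop

\noindent For $\m P \subseteq \m A_I$ and $\m Q \subseteq \m A_J$, put $\vol(\m P,\m Q) := n_I|\m P| + n_J|\m Q|$. For $Z \subseteq B'$, let $Z(\m P,\m Q)$ be the set of elements of $Z$ that lie both in a member of $\m P$ and in a member of $\m Q$. Put $\varphi_0 := 2^{(q+2)/\gamma}$.

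\begin{lemma} \label{lem4.2}
There is a set $B_0 \subseteq B'$ with $|B_0| \geq |B'|/2$ for which the following hold.
\begin{enumerate}
\item[$(1)$] For every $I$, at most $\varphi_0|B'|/n_I$ of the $I$-classes meet $B_0$.
\item[$(2)$] Let $I$ and $J$ be incomparable, $U := I \cup J$ and $m := |U|$. If $\m P \subseteq \m A_I$ and $\m Q \subseteq \m A_J$ satisfy $\vol(\m P,\m Q) \leq n_U/\varphi_m$, then $|B_0(\m P,\m Q)| \leq \theta_m \vol(\m P,\m Q)$.
\end{enumerate}
\end{lemma}
\pr
Each of the required properties is inherited by subsets. We can therefore treat them one at a time, each time starting from $B'$, and take for $B_0$ the set of elements that are never removed.

For (1), remove all $I$-classes of size at most $n_I/\varphi_0$. Restricting the system to their union and applying Lemma \ref{lem4.1}(2), we see that at most $2^{-q-2}|B'|$ elements are removed. For all $I$ together, this is at most $|B'|/4$.

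For (2), fix $I$ and $J$ and start with $Z := B'$. Suppose that there is a pair $(\m P,\m Q)$ with $\vol(\m P,\m Q) \leq n_U/\varphi_m$ and $|Z(\m P,\m Q)| > \theta_m \vol(\m P,\m Q)$. Call the set $Z(\m P,\m Q)$ a {\em piece}, and remove from $Z$ all elements that lie in a member of $\m P$ or of $\m Q$. The number of removed elements is at most $\vol(\m P,\m Q)$, and hence at most $\theta_m^{-1}$ times the size of the piece. Repeat this until no such pair is left.

The pieces are disjoint and have size at most $n_U/\varphi_m$. No $I$-class or $J$-class meets two pieces, since a class that meets a piece is entirely removed at that step. Hence, for $j \in U$, no $\{ j \}$-class meets two pieces. Let $Y$ be the union of the pieces, and suppose that $Y \neq \emptyset$. For $W \subseteq U$, let $\m A_W'$ be the common refinement of the partition of $Y$ into pieces and the restriction of $\m A_W$ to $Y$. For all other $W$, let $\m A_W'$ be the restriction of $\m A_W$ to $Y$. Then $(\m A_W')$ is a system on $Y$, and Lemma \ref{lem4.1}(2) gives $|Y| \leq \varphi_m^{-\gamma}|B'|$. So, at most $\theta_m^{-1}\varphi_m^{-\gamma}|B'| = 4^{-q-1}|B'|$ elements have been removed. For all pairs $(I,J)$ together, this is again at most $|B'|/4$.
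\eop

\noindent Let $E_I$ be the symmetric matrix with rows and columns indexed by $B_0$, whose $(a,b)$-entry is $1/n_I$ if $a$ and $b$ lie in the same $I$-class and is $0$ otherwise.

\begin{lemma} \label{lem4.3}
Let $I$ and $J$ be incomparable, $U := I \cup J$ and $m := |U|$. Then every diagonal entry of $(E_IE_J)^{k_m}$ is at most $14\varphi_m/n_U$.
\end{lemma}
\pr
Write $k := k_m$, $\theta := \theta_m$ and $\tau := 2\varphi_m/n_U$. Let $I_1,I_2,\ldots$ be one of the two sequences that alternate between $I$ and $J$. Let $f_0$ be the characteristic vector of an element $b \in B_0$, and put $f_j := E_{I_j}f_{j-1}$. The $(b,b)$-entry of $(E_IE_J)^k$ is the inner product of the two vectors $f_k$ that arise from the two sequences. So it suffices to show that $\| f_k \|^2 \leq 7\tau$.

For $j \geq 1$ and an $I_j$-class $P$, the vector $f_j$ has the constant value
\[ f_j(P) := \frac{1}{n_{I_j}} \sum_{a \in P \cap B_0} f_{j-1}(a) \geq 0 \]
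on $P \cap B_0$. By induction on $j$,
\begin{equation} \label{eq4}
\sum_{a \in B_0} f_j(a) \leq n_{I_j} \sum_P f_j(P) \leq 1 .
\end{equation}
Put $h_j := n_{I_j} \sum_P f_j(P)^2$. Then $\| f_j \|^2 \leq h_j = \langle f_j,f_{j-1} \rangle$ and $h_1 \leq 1$.

Fix $j \geq 1$, and put $f := \max(f_j-\tau,0)$ and $f' := \max(f_{j+1}-\tau,0)$. For $\lambda \geq 0$, let $\m P_\lambda$ be the set of $I_j$-classes $P$ with $f(P)^2 > \lambda$, and let $\m Q_\lambda$ be the set of $I_{j+1}$-classes $P$ with $f'(P)^2 > \lambda$. By (\ref{eq4}), $\vol(\m P_\lambda,\m Q_\lambda) \leq 2/\tau = n_U/\varphi_m$. So Lemma \ref{lem4.2}(2) applies, and gives
\[ \| \min(f,f') \|^2 = \int_0^\infty |B_0(\m P_\lambda,\m Q_\lambda)| \, d\lambda \leq \theta \int_0^\infty \vol(\m P_\lambda,\m Q_\lambda) \, d\lambda \leq \theta (h_j+h_{j+1}) . \]
We also have $\| \max(f,f') \|^2 \leq h_j+h_{j+1}$. As in the usual proof of Cheeger's inequality, it follows that
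\[ \langle f,f' \rangle = \langle \min(f,f'),\max(f,f') \rangle \leq \sqrt{\theta} \, (h_j+h_{j+1}) . \]
Since $f_jf_{j+1} \leq ff' + \tau(f_j+f_{j+1})$ in every coordinate, (\ref{eq4}) now yields
\[ h_{j+1} \leq 2\tau + \sqrt{\theta} \, (h_j+h_{j+1}) . \]
As $\sqrt{\theta} \leq \frac{1}{4}$, we find $h_{j+1} \leq 3\tau + 2\sqrt{\theta} \, h_j$, and hence $h_k \leq 6\tau + (2\sqrt{\theta})^{k-1}$. By (\ref{eq3}), the last term is at most $w^{-\Lambda} \leq 1/n_U \leq \tau$.
\eop

\section{Proof of Proposition \ref{prop3.1}} \label{sec5}

The matrix $D$ is given as a sum of matrices that have rank at most 1 on the classes of a partition, but whose rows may be long. We will rewrite this sum a bounded number of times. Each time the rows get shorter, while the ranks stay small on the classes of the partitions $\m A_I$. In the end this contradicts (A3). Throughout, $\eta := w^{-\delta_1}$.

Let $Z \subseteq B_0$. For a matrix $M$ with rows indexed by $Z$, let $\rk_I(M)$ be the largest rank of $M[P]$, where $P$ runs over the $I$-classes. A matrix with rows and columns indexed by $Z$ is called {\em $I$-diagonal} if its $(a,b)$-entry vanishes whenever $a$ and $b$ lie in different $I$-classes. If $I \subseteq U$, then an $I$-diagonal matrix is $U$-diagonal. If $R$ is $U$-diagonal, then
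\begin{equation} \label{eq5}
\rk_U(RM) \leq \min \{ \rk_U(R),\rk_U(M) \} .
\end{equation}

\begin{lemma} \label{lem5.1}
Let $N,\rho > 0$. Let $M$ be a matrix with rows indexed by $Z \subseteq B_0$, all of length at most $N$, such that $\rk_I(M) \leq \rho$. Then there is an $I$-diagonal orthogonal projection $Q$ with the following properties.
\begin{enumerate}
\item[$(1)$] For every $I$-class $P$, the column space of $Q[P]$ lies in that of $M[P]$.
\item[$(2)$] $|Q(a,b)| \leq \rho \eta^{-2} E_I(a,b)$ for all $a,b \in Z$.
\item[$(3)$] $\| M-QM \|_\Fr \leq \eta N \sqrt{\varphi_0|B'|}$.
\end{enumerate}
\end{lemma}
\pr
Let $P$ be an $I$-class that meets $Z$. Let $\sigma_1,\sigma_2,\ldots$ be the nonzero singular values of $M[P]$, with orthonormal left singular vectors $v_1,v_2,\ldots$. Call an index $l$ {\em large} if $\sigma_l^2 \geq \eta^2N^2n_I/\rho$. As the block of $Q$ on $P \cap Z$, we take the projection onto the span of the $v_l$ with $l$ large. Then (1) holds.

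For $a \in P \cap Z$, the sum $\sum_l \sigma_l^2 v_l(a)^2$ is the squared length of a row of $M$, and so is at most $N^2$. Hence,
\[ Q(a,a) = \sum_{l \ \mathrm{large}} v_l(a)^2 \leq \frac{\rho}{\eta^2 n_I} . \]
Since $Q(a,b)^2 \leq Q(a,a)Q(b,b)$, this proves (2). At most $\rho$ indices are not large, so $P$ contributes at most $\eta^2N^2n_I$ to $\| M-QM \|_\Fr^2$. Now (3) follows from Lemma \ref{lem4.2}(1).
\eop

\begin{lemma} \label{lem5.2}
Let $I$ and $J$ be incomparable, $U := I \cup J$ and $m := |U|$. Let $Q_I$ and $Q_J$ be orthogonal projections on $\mathbb{R}^Z$ that satisfy Lemma {\rm \ref{lem5.1}(2)} for $I$ and for $J$ respectively, with $\rho = Cw^{\delta_{m-1}}$. Then there is a $U$-diagonal matrix $R$ with
\[ Q_IR=R, \qquad \| R \| \leq 1, \qquad \| Q_IQ_J-R \| \leq \eta, \qquad \rk_U(R) \leq 14 \, C^{2k_m} w^{\delta_m} . \]
\end{lemma}
\pr
Write $k := k_m$. The matrix $Q_IQ_J$ is $U$-diagonal. Let $R$ be obtained from it by keeping, in the singular value decomposition of each block, only the singular values that exceed $\eta$. The first three properties are then clear.

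Let $P$ be a $U$-class. Since $Q_I$ and $Q_J$ are orthogonal projections, the sum of the $2k$-th powers of the singular values of the block of $Q_IQ_J$ on $P \cap Z$ equals the trace of the corresponding block of $(Q_IQ_J)^k$. Expand this trace as a sum of products of entries. By Lemma \ref{lem5.1}(2) and Lemma \ref{lem4.3}, it is at most
\[ (\rho\eta^{-2})^{2k} \sum_{b \in P \cap B_0} (E_IE_J)^k(b,b) \leq 14 \varphi_m (\rho\eta^{-2})^{2k} . \]
So the number of singular values of this block that exceed $\eta$ is at most
\[ 14 \varphi_m \rho^{2k} \eta^{-6k} = 14 \, C^{2k} w^{\delta_m/2 + 2k\delta_{m-1} + 6k\delta_1} . \]
The exponent of $w$ is at most $\delta_m/2 + 8k\delta_{m-1} = \delta_m$.
\eop

\noindent Let $C \geq 1$, $N>0$ and $m \in \{ 0,1,\ldots,q \}$. A {\em $(C,N,m)$-decomposition} consists of a set $Z \subseteq B_0$ with $|Z| \geq |B'|/C$ and a family $(M_I)$ of matrices with rows indexed by $Z$, such that
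\begin{enumerate}
\item[(D1)] $\sum_I M_I = D[Z]$;
\item[(D2)] $\rk_I(M_I) \leq Cw^{\delta_{|I|}}$ for every $I$;
\item[(D3)] the rows of $M_I$ have length at most $C\eta N$ if $|I| \leq m$, and at most $CN$ if $|I|>m$.
\end{enumerate}
Note that a $(C,N,q)$-decomposition is the same as a $(C,\eta N,0)$-decomposition.

\begin{lemma} \label{lem5.3}
For every $C \geq 1$, there is a $C' \geq 1$, depending only on $C$, $q$ and $\Lambda$, with the following property. If $1 \leq m \leq q$ and $\eta N \geq w^\alpha$, and if there is a $(C,N,m-1)$-decomposition, then there is a $(C',N,m)$-decomposition.
\end{lemma}
\pr
In this proof, the constants implied by $O(\cdot)$ depend only on $C$, $q$ and $\Lambda$. Let $Z$ and $(M_I)$ form a $(C,N,m-1)$-decomposition, and put $H := N\sqrt{|B'|}$. Then $\| M_J \|_\Fr = O(H)$ for all $J$, and $\| M_J \|_\Fr = O(\eta H)$ if $|J|<m$. By (A3), the rows of $D$ have length at most $w^\alpha \leq \eta N$, and so $\| D[Z] \|_\Fr \leq \eta H$.

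For each $J$ with $|J| \geq m$, let $Q_J$ be the projection that Lemma \ref{lem5.1} provides for $M_J$, with $\rho = Cw^{\delta_{|J|}}$. Then $\| M_J-Q_JM_J \|_\Fr = O(\eta H)$.

Call a pair $(I,J)$ {\em admissible} if $|I|=m \leq |J|$ and $I \neq J$. For such a pair, the set $U := I \cup J$ has more than $m$ elements. We claim that there is a matrix $T_{IJ}$ such that
\begin{equation} \label{eq6}
\begin{array}{ll}
Q_IT_{IJ}=T_{IJ}, & \rk_U(T_{IJ}) = O(w^{\delta_{|U|}}), \\[1mm]
\| T_{IJ} \|_\Fr = O(H), \qquad & \| T_{IJ}-Q_IM_J \|_\Fr = O(\eta H) .
\end{array}
\end{equation}
If $I \subset J$, then $U=J$ and we can take $T_{IJ} := Q_IM_J$, by (\ref{eq5}) and (D2). Otherwise, $I$ and $J$ are incomparable and both have at most $|U|-1$ elements. So Lemma \ref{lem5.2} applies to $Q_I$ and $Q_J$. With the matrix $R$ that it provides, put $T_{IJ} := RM_J$. The first three properties follow from Lemma \ref{lem5.2} and (\ref{eq5}). The last one follows from
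\[ Q_IM_J - RM_J = Q_I(M_J-Q_JM_J) + (Q_IQ_J-R)M_J . \]
This proves the claim.

We now add each $T_{IJ}$ to $M_I$ and subtract it from $M_{I \cup J}$. That is, with sums taken over admissible pairs, we put
\[ M_I' := M_I + \sum_J T_{IJ} \quad \mbox{if } |I|=m, \qquad M_U' := M_U - \sum_{I \cup J = U} T_{IJ} \quad \mbox{if } |U|>m, \]
and $M_W' := M_W$ if $|W|<m$. The sum of all matrices is still $D[Z]$.

If $|U|>m$, then (\ref{eq6}) gives $\rk_U(M_U') = O(w^{\delta_{|U|}})$ and $\| M_U' \|_\Fr = O(H)$.

Let $|I|=m$. Since $T_{IJ}=Q_IT_{IJ}$, Lemma \ref{lem5.1}(1) shows that for every $I$-class $P$, the column space of $M_I'[P]$ lies in that of $M_I[P]$. So $\rk_I(M_I') \leq \rk_I(M_I)$. Multiplying (D1) on the left by $Q_I$, we also find
\[ M_I' = (M_I-Q_IM_I) + Q_I \Big( D[Z] - \sum_{|W|<m} M_W \Big) + \sum_J (T_{IJ}-Q_IM_J) . \]
Each term on the right has Frobenius norm $O(\eta H)$, and so $\| M_I' \|_\Fr = O(\eta H)$.

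Finally, for each $J$ with $|J| \geq m$, remove from $Z$ all indices for which the squared length of the row of $M_J'$ exceeds $2^{q+1} \| M_J' \|_\Fr^2/|Z|$. Altogether, at most half of $Z$ is removed. As $|Z| \geq |B'|/C$, the remaining rows of $M_J'$ have length $O(\eta N)$ if $|J|=m$, and $O(N)$ if $|J|>m$. Removing rows does not increase ranks, and so we have obtained the required decomposition.
\eop

\noindent {\bf Proof of Proposition \ref{prop3.1}.} Put $Z := B_0$, $M_{\{ j \}} := A_j[B_0]$, and $M_I := 0$ for $|I| \geq 2$. By (A2), this is a $(2,w^\Lambda,0)$-decomposition. As long as $\eta N \geq w^\alpha$, we can apply Lemma \ref{lem5.3} for $m=1,\ldots,q$ and so replace $N$ by $\eta N$. This can happen at most $\Lambda/\delta_1$ times. We therefore arrive at a $(C,N,0)$-decomposition $Z$, $(M_I)$ with
\[ N < w^{\alpha+\delta_1} \leq w^{2\alpha}, \]
where $C$ depends only on $q$ and $\Lambda$.

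Fix $I$ and choose $j \in I$. Each $I$-class $P$ is a union of $\{ j \}$-classes, say $r_P$ of them. By (A1) we have $\sum_P r_P \leq |B|/w$, and by (A3) we have $\| D[P \cap Z] \| \leq \sqrt{r_P} \, w^\alpha$. By (\ref{eq1}), (D2), (D3) and the Cauchy--Schwarz inequality,
\begin{align*}
|\langle M_I,D[Z] \rangle| & \leq \sqrt{Cw^\alpha} \; w^\alpha \sum_P \sqrt{r_P} \, \| M_I[P] \|_\Fr \\
& \leq \sqrt{Cw^\alpha} \; w^\alpha \sqrt{|B|/w} \; \| M_I \|_\Fr \; \leq \; C^{3/2} w^{7\alpha/2} \sqrt{|Z| \, |B|/w} .
\end{align*}
On the other hand, (D1) and (A3) give $\sum_I \langle M_I,D[Z] \rangle = \| D[Z] \|_\Fr^2 \geq |Z|$. It follows that
\[ |Z| \leq 4^qC^3w^{7\alpha-1}|B| . \]
But $|Z| \geq |B'|/C \geq w^{-\alpha}|B|/C$ by Lemma \ref{lem4.1}(1). Hence, $w^{1/5} = w^{1-8\alpha} \leq 4^qC^4$, which is false for large $w$.
\eop

\section{Near polygons with three points per line} \label{sec6}

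When $s=2$, the points at a given distance from $x$ can be labelled by binary vectors, as in the work of Cohen and Tits \cite{CT}. Proposition \ref{prop3.1} can then be replaced by the following version of the edge-isoperimetric inequality for the cube. Its proof is that of Goldreich, Karloff, Schulman and Trevisan \cite{GKST}.

\begin{lemma} \label{lem6.1}
Consider a graph on $n \geq 1$ vertices, each labelled by a binary vector, such that along each edge the label changes in exactly one coordinate. Suppose that for each vertex and each coordinate, at most $c$ of the edges at that vertex change that coordinate. Then there are at most $\frac{c}{2} \, n \log_2 n$ edges.
\end{lemma}
\pr
We use induction on $n$, and may assume that there is an edge. Split the vertices according to the coordinate changed by this edge. This gives two nonempty parts, of sizes $a \leq b$, joined by at most $ca$ edges. By the concavity of the binary entropy function, $2a + a\log_2 a + b\log_2 b \leq n\log_2 n$. The claim now follows from the induction hypothesis, applied to both parts.
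\eop

\begin{lemma} \label{lem6.2}
In every member of $\m N(2,\Delta)$, we have $c_i \leq 3(i+1)\log_2(2\Delta) \cdot c_{i-1}^2$ for all $i \geq 2$.
\end{lemma}
\pr
We may assume that $c_i>0$. Put $c := c_{i-1}$. Choose points $x$ and $z_0$ at distance $i$ for which $S := S(x,z_0)$ has size $c_i$, and put $\Omega := \{ z \in \Gamma_i(x) : S(x,z)=S \}$. For each $L \in S$, identify $L \setminus \{ x \}$ with $\mathbb{F}_2$. For $z \in \Omega$, put $\xi(z) := (\pi_L(z))_{L \in S} \in \mathbb{F}_2^S$.

Let $z \in \Omega$ and $K = \{ y_K,z,z' \} \in S(z,x)$. By Lemma \ref{lem2.1}, we have $z' \in \Omega$, and $\xi(z)$ and $\xi(z')$ agree precisely in the coordinates of $S(x,y_K)$. We define a graph on $\Omega \times \mathbb{F}_2$ by joining $(z,a)$ to $(z',a+1)$ for every such line $K$ and every $a \in \mathbb{F}_2$. We label $(z,a)$ by $\xi(z) + a(1,\ldots,1)$. Along an edge that comes from $K$, the label changes precisely in the coordinates of $S(x,y_K)$. So, each edge changes between 1 and $c$ coordinates. By Lemma \ref{lem2.2}, each coordinate is changed by between 1 and $c$ of the edges at any given vertex. In particular, the numbers of coordinates changed by the edges add up to at least $|\Omega|c_i$.

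Choose $R \subseteq S$ at random, by including each line independently with probability $1/c$. Keep only the edges that change exactly one coordinate in $R$. An edge that changes $r$ coordinates is kept with probability $\frac{r}{c}(1-\frac{1}{c})^{r-1} \geq \frac{r}{3c}$. So, for some $R$, at least $|\Omega|c_i/(3c)$ edges are kept. Restricting the labels to this $R$ and applying Lemma \ref{lem6.1}, we get
\[ \frac{|\Omega| \, c_i}{3c} \leq c \, |\Omega| \log_2(2|\Omega|) . \]
The lemma follows, since $2|\Omega| \leq (2\Delta)^{i+1}$.
\eop

\noindent {\bf Proof of Theorem \ref{theo1.5}.} Put $u := \log_2(2\Delta)$ and $\ell := 3(d+1)u$. By Lemma \ref{lem6.2}, we have $\ell c_i \leq (\ell c_{i-1})^2$ for $2 \leq i \leq d$, and so $\ell c_i \leq \ell^{2^{i-1}}$ for $1 \leq i \leq d$. Hence, $c_1c_2 \cdots c_d \leq \ell^{2^d}$, which proves $(a)$.

In a near $2d$-gon of order $(2,t)$, we can take $\Delta = t+1 = c_d$. Then $2^u = 2c_d \leq \ell^{2^{d-1}}$, that is,
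\[ u \leq 2^{d-1} \log_2 \big( 3(d+1)u \big) . \]
This inequality fails for $u = d \cdot 2^{d+1}$, because $3d(d+1) < 2^{3d-1}$ for $d \geq 2$. It also fails for all larger $u$, where the left-hand side increases faster than the right-hand side. So $u < d \cdot 2^{d+1}$, which proves $(b)$.
\eop

\end{document}
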